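\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\PP{\mathbb P}
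\def\G{\mathcal G}
\def\h{\mathcal H}
\def\NN{\mathcal N}
\def\MM{\mathcal M}
\def\wK{\widetilde K}


\begin{document}

\title[Affine and smooth self-embeddings of Bedford-McMullen carpets]{Affine and smooth self-embeddings of Bedford-McMullen carpets and a uniform dimension gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a Bedford-McMullen carpet with bases $n>m$ that is not a product set. We prove that every invertible affine self-embedding of $K$ has linear part $\diag(\pm n^{-s},\pm m^{-s})$, where $s$, $n^s$ and $m^s$ are rational. Every other invertible affine map $f$ satisfies $\dimh(K\cap f(K))\leq\dimh K-\varepsilon$, with $\varepsilon>0$ depending only on $K$. The gap persists for $C^r$ local diffeomorphisms when $r\geq\frac{\log n}{\log m}$, and self-embeddings of this regularity are locally affine on $K$. The condition on the integer $r$ is sharp whenever $m\geq3$. These results extend theorems on similitudes by Algom and Hochman, by Xiao, and by Hu, Ruan and Xiao.

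For generalized Sierpi\'nski carpets we show, with no separation condition, that the angle of a rotational self-embedding is a multiple of $\pi/4$. We also show that $\pi/4$ occurs, which answers a question of Xiao.
\end{abstract}

\maketitle

\section{Introduction}

A set $K$ built by repeating one pattern at all scales should have few symmetries besides those used to build it. One can test this by asking which maps $f$ are \emph{self-embeddings}, meaning that $f(K)\subset K$. More demanding versions ask when $K\cap f(K)$ has positive measure, or nearly full dimension. All three questions have been studied for self-similar sets. Feng and Wang~\cite{FW09} proved logarithmic commensurability for self-embeddings of homogeneous Cantor sets in the line. Elekes, Keleti and M\'ath\'e~\cite{EKM10} showed that, under strong separation, an intersection with a similar copy has positive measure only if it has relative interior. Dimension drop for $C^1$ images was obtained by Feng, Huang and Rao~\cite{FHR14} and, for a single set in the line, by Jiang, Li, Li and Wu~\cite{JLLW26}. This paper treats the three questions for the self-affine carpets of Bedford~\cite{Bed84} and McMullen~\cite{Mcm84}.

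\begin{definition}
Fix integers $n\geq m\geq2$ and a set $\Lambda\subset\{0,\ldots,n-1\}\times\{0,\ldots,m-1\}$ with $1<\#\Lambda<nm$. Put $D=\diag(1/n,1/m)$ and $\varphi_\lambda(p)=D(p+\lambda)$ for $\lambda\in\Lambda$. The attractor $K=K(n,m,\Lambda)$ of these maps is a \emph{Bedford-McMullen carpet} if $n>m$ and a \emph{generalized Sierpi\'nski carpet} if $n=m$. It is a \emph{product} if $\Lambda$ is a Cartesian product. A \emph{cylinder} is a set $\varphi_w(K)=\varphi_{w_1}\cdots\varphi_{w_k}(K)$ with $w\in\Lambda^k$. A \emph{self-affine measure} is the natural image on $K$ of a Bernoulli measure on $\Lambda^{\mathbb N}$ with strictly positive weights.
\end{definition}

Algom and Hochman~\cite{AH19} proved that if $\frac{\log n}{\log m}\notin\Q$ and $K$ is not a product, then every self-embedding similitude is an isometry with diagonal linear part. Xiao~\cite[Theorem 1.4]{Xiao24} proved for all $n>m$ that a carpet not contained in a line has no \emph{oblique} self-embedding similitude, that is, none whose linear part is neither diagonal nor anti-diagonal. The strongest result we know in this direction is due to Hu, Ruan and Xiao.

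\begin{theorem}[\cite{HRX26}]\label{thm:HRX}
Let $\mu$ be a self-affine measure on a Bedford-McMullen carpet $K$, and let $f$ be a similitude with $\mu(K\cap f(K))>0$. Then $f$ is not oblique. If the linear part of $f$ is diagonal and $K$ is not a product, then $f$ is an isometry.
\end{theorem}

The maps $\varphi_\lambda$ are not similitudes, so it is natural to consider all affine maps. Affine self-embeddings were treated in~\cite[Theorem 1.2]{AH19} for products of two Cantor sets with independent bases. In~\cite{HRX26} it is shown that an affine self-embedding of a non-product carpet, if already known to be diagonal, has equal logarithmic contraction rates relative to $n$ and $m$. See also~\cite{Alg20} for pairs of carpets with incommensurable bases.

We go beyond Theorem~\ref{thm:HRX} in two ways. We allow all affine maps and all sufficiently smooth maps, and we show that the intersection loses a definite amount of dimension.

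\begin{definition}
A set $E\subset K$ is \emph{$\varepsilon$-small} if it is null for every self-affine measure and its Hausdorff and packing dimensions satisfy $\dimh E\leq\dimh K-\varepsilon$ and $\dimp E\leq\dimp K-\varepsilon$.
\end{definition}

Write $(n,m)=(n_0^e,m_0^e)$ with integers $n_0,m_0,e$ and $e$ as large as possible, and set
\[
    r:=\Big\lceil\frac{\log n}{\log m}\Big\rceil .
\]
Throughout, $U\subset\R^2$ is open and $f'$ denotes the derivative of $f$. Our main result is the following.

\begin{theorem}\label{thm:main1}
Let $K$ be a Bedford-McMullen carpet that is not a product. There are $\varepsilon>0$ and a group of matrices
\[
    \G\subset\{\diag(\pm n_0^{k},\pm m_0^{k}):k\in\Z\}
\]
with the following properties.
\begin{enumerate}
    \item Each element of $\G$ is the linear part of an affine map sending some cylinder into $K$.
    \item For every $C^r$ local diffeomorphism $f:U\to\R^2$, the set
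    \[
        \{p\in K\cap U: f(p)\in K,\ f'(p)\notin\G\}
    \]
    is $\varepsilon$-small.
    \item If $f$ is an invertible affine map whose linear part is not in $\G$, then $K\cap f(K)$ is $\varepsilon$-small, and $\udimb(K\cap f(K))\leq\dimb K-\varepsilon$.
\end{enumerate}
\end{theorem}

Thus each invertible matrix $A$ falls on one side of a dichotomy. Either some translate of $AK$ contains a cylinder, or every translate meets $K$ in dimension at most $\dimh K-\varepsilon$. The same $\varepsilon$ serves for all $A\notin\G$, however close to $\G$ or to a singular matrix. One cannot replace $(n_0,m_0)$ by $(n,m)$, since a carpet with the former bases is also a carpet with the latter. We also obtain information on the maps themselves.

\begin{theorem}\label{thm:main2}
Let $K$ and $\G$ be as in Theorem~\ref{thm:main1}.
\begin{enumerate}
    \item Let $f:U\to\R^2$ be a $C^r$ local diffeomorphism with $f(K\cap U)\subset K$. Then each point of $K\cap U$ has a neighborhood in $K$ on which $f(p)=Bp+t$ for some $B\in\G$ and $t\in\Q^2$.
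    \item If $f$ is an invertible affine map and $\mu(K\cap f(K))>0$ for some self-affine measure $\mu$, then $K\cap f(K)$ contains a cylinder.
\end{enumerate}
\end{theorem}

For every $n>m\geq3$, Theorems~\ref{thm:main1}(2) and~\ref{thm:main2}(1) fail for $C^{r-1}$ maps; see Example~\ref{exa:smooth}. For translations and the uniform measure, Theorem~\ref{thm:main2}(2) goes back to~\cite{EKM10}. For rigidity of $C^1$ diffeomorphisms of sparse Cantor sets, compare~\cite{FN18}.

Products must be excluded above. Their factors can be rescaled separately, they may be symmetric about the diagonal, and they admit shears when one factor is an interval. The gap for oblique maps nevertheless survives.

\begin{theorem}\label{thm:main3}
Let $K=X\times Y$ be a product Bedford-McMullen carpet not contained in a line. There is $\varepsilon>0$ such that for every $C^1$ map $f=(f_1,f_2):U\to\R^2$, the set
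\[
    \{p\in K\cap U: f(p)\in K,\ \partial_xf_i(p)\,\partial_yf_i(p)\neq0\}
\]
is $\varepsilon$-small for $i=1$ if $X\neq[0,1]$, and for $i=2$ if $Y\neq[0,1]$.
\end{theorem}

In particular, for every Bedford-McMullen carpet not contained in a line, $K\cap f(K)$ is $\varepsilon$-small for all oblique similitudes $f$.

We turn to the case $n=m$. Under the strong separation condition, Xiao~\cite[Theorem 1.6]{Xiao24} showed that an oblique rotational self-embedding has an angle with tangent $\pm1$, and asked whether the angle $\pi/4$ can occur. We remove the separation condition and answer the question.

\begin{theorem}\label{thm:main4}
Let $K$ be a generalized Sierpi\'nski carpet and let $f$ be an orientation-preserving similitude with rotation angle $\vartheta$. If $f(K)\subset K$, or if merely $\mu(K\cap f^{-1}(K))>0$ for some self-affine measure $\mu$, then $\vartheta\in\frac\pi4\Z$. There is a carpet with the strong separation condition for which every multiple of $\pi/4$ is the angle of a self-embedding.
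\end{theorem}

Here is the idea of the proofs. Two players write down the digits of a point $p\in K$. Alice controls boundedly many digits near the positions $k\frac{\log m}{\log n}$, $k$ and $k\frac{\log n}{\log m}$, and Bob controls all the others. If Alice can force $f(p)\notin K$ for every large $k$, then the dimension drops by an amount depending only on how many digits she needs. She has three strategies. If different blocks of digits govern the two coordinates of $f(p)$, she moves them independently and reaches more cells than $K$ occupies. If a coordinate of $f$ mixes $x$ and $y$, she sweeps out a sumset that is too large for the target. If $f'$ is lower triangular, then after rescaling $f$ must stay close to a finite set of rational affine maps, and she steers it away from that set.

Several ingredients have precedents. The local product structure behind the second strategy was exploited in~\cite{AH19}, where projection theorems play the role of our elementary sumset lemma. That lemma is a variant of the instability of measure under small translations in~\cite{EKM10}. Independence of distant digit blocks was used in~\cite{HRX26} for isometries that interchange the axes. Deducing dimension drop from a missing subcylinder at each scale is the method of~\cite{FHR14,JLLW26}; the game is a version of it that involves several scales at once.

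Section~\ref{sec:pre} studies sumsets and the embeddings that commute with $D$. Section~\ref{sec:game} introduces the game, and Section~\ref{sec:strategies} gives the first two strategies. Theorems~\ref{thm:main1}--\ref{thm:main3} are proved in Section~\ref{sec:affine} and Theorem~\ref{thm:main4} in Section~\ref{sec:similar}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
In this section $n\geq m$. Vectors and matrices carry the maximum norm, $\pi_1,\pi_2$ are the coordinate projections, and $C$ denotes positive constants depending only on $K$. For a digit set $\mathcal D$ in base $g$, let $E(g,\mathcal D)=\{\sum_{i\geq1}d_ig^{-i}:d_i\in\mathcal D\}$. We use the following notation.
\begin{itemize}
    \item $I=\pi_1(\Lambda)$, $J=\pi_2(\Lambda)$, $I_j=\{i:(i,j)\in\Lambda\}$ and $N=\max_j\#I_j$.
    \item $X=\pi_1(K)=E(n,I)$ and $Y=\pi_2(K)=E(m,J)$. Their dimensions $\gamma$ and $\beta$ satisfy $n^\gamma=\#I$ and $m^\beta=\#J$.
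    \item $\theta=\frac{\log m}{\log n}$, $\wK=K+\Z^2$, and $Q_w=\varphi_w([0,1]^2)$.
    \item A \emph{level-$L$ cell} is a set $D^L([0,1)^2+z)$ with $z\in\Z^2$, and $\NN_L(F)$ is the number of such cells meeting $F\subset\R^2$.
    \item $\MM(F,\eta)$ is the least number of intervals of length $\eta$ covering $F\subset\R$.
\end{itemize}
Note that $D^{-1}\wK\subset\wK$, and that modulo $\Z^2$ the set $\wK$ meets at most $4\#\Lambda^L$ level-$L$ cells. Every translate of $K$ meets at least $\#\Lambda^L$ such cells, because for fixed $p\in K$ the points $\varphi_w(p)$, $w\in\Lambda^L$, are distinct elements of one coset of $D^L\Z^2$.

The span of $K-K$ is the smallest $D$-invariant subspace containing $\Lambda-\Lambda$. Hence if $n>m$, then $K$ lies in a line only when $\#I=1$ or $\#J=1$, and in that case it is a product.

In the translation-invariant metric
\[
    \rho(p,q)=\max\{|\pi_1(p-q)|^\theta,\ |\pi_2(p-q)|\},
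\]
the map $D$ is a similarity of ratio $1/m$, and every linear map commuting with $D$ is Lipschitz. Let $\h$ be the Hausdorff measure of dimension $\frac{\log\#\Lambda}{\log m}$ for $\rho$. Then
\begin{equation}\label{eq:H}
    \h(DF)=\frac{\h(F)}{\#\Lambda}\qquad\text{and}\qquad \h(F)\leq\liminf_{L\to\infty}\frac{\NN_L(F)}{\#\Lambda^L}.
\end{equation}
A set of $\rho$-diameter at most $m^{-L}$ meets at most nine of the $Q_w$ with $w\in\Lambda^L$. By the mass distribution principle, $0<\h(K)<\infty$. It follows that distinct cylinders of the same level overlap in $\h$-null sets, and that non-empty open subsets of $K$ have positive measure.

\subsection{Translations and sumsets}
Let $S=\{v\in\R^2:K+v\subset\wK\}$. We will use twice the standard fact that a non-empty closed subsemigroup of a compact group is a subgroup.

\begin{lemma}\label{lem:S}
The set $S$ is a closed subgroup of $\R^2$. If it contains the $x$-axis, then $K=[0,1]\times Y$. If $n>m$ and $K$ is not a product, then $S$ is discrete.
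\end{lemma}
\begin{proof}
Since $S=\{v:\wK+v\subset\wK\}$, the quotient $S/\Z^2$ is a closed subsemigroup of the torus, hence a subgroup. If $S$ contains the $x$-axis, then $\wK\supset\R\times Y$, so $(n\#J)^L\leq4\#\Lambda^L$ for all $L$. Thus $\Lambda=\{0,\ldots,n-1\}\times J$. In the same way, $K$ is a product if $S$ contains the $y$-axis.

Applying $D^{-1}$ to $\varphi_\lambda(K)+v\subset\wK$ shows that $D^{-1}S\subset S$. A non-discrete $S$ contains a line. If $n>m$ and this line is not the $y$-axis, then its images under $D^{-k}$ converge to the $x$-axis. In either case $K$ is a product.
\end{proof}

The next lemma says that infinitely many translates of $K$ fit into a set of finite measure only when there is a continuous symmetry.

\begin{lemma}\label{lem:sumset}
Let $T\subset\R^2$ be an infinite compact set with $\h(K+T)<\infty$. Then $S$ is not discrete. If $T$ lies in the $x$-axis, then $S$ contains the $x$-axis.
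\end{lemma}
\begin{proof}
Put $\psi(v)=\h\{p\in K:p+v\notin\wK\}$. This function vanishes exactly on $S$, and it is lower semicontinuous by Fatou's lemma. For $u\in\R^2$ and $k\geq0$, the inclusion $D^{-k}K\subset\wK$ and~\eqref{eq:H} give
\[
    \h((K+u)\setminus K)=\sum_{w\in\Lambda^k}\h((\varphi_w(K)+u)\setminus K)\geq\psi(D^{-k}u).
\]
Choose $t_i\to t$ in $T$ with $u_i:=t_i-t\neq0$. The set $(K+t_i)\setminus(K+t)$ lies in
\[
    \{q\in K+T:0<\dist(q,K+t)\leq\|u_i\|\},
\]
whose measure tends to $0$ because $\h(K+T)<\infty$. Hence $\sup_k\psi(D^{-k}u_i)\to0$.

Given $\delta>0$, choose for large $i$ an integer $k_i\geq0$ with $\delta/m<\rho(0,D^{-k_i}u_i)\leq\delta$. Any limit point $v$ of these vectors satisfies $v\in S$ and $0<\rho(0,v)\leq\delta$. It is horizontal if $T$ is. As $\delta$ is arbitrary, both assertions follow.
\end{proof}

\begin{corollary}\label{cor:sumset}
Let $Z\subset\R$ be an infinite compact set. The following limits hold uniformly for $\kappa$ in compact subsets of $\R\setminus\{0\}$.
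\begin{enumerate}
    \item If $K\neq[0,1]\times Y$, then $\NN_L(K+(\kappa Z\times\{0\}))/\#\Lambda^L\to\infty$ as $L\to\infty$.
    \item If $F=E(g,\mathcal D)$ has dimension $\delta\in(0,1)$, then $\eta^\delta\MM(F+\kappa Z,\eta)\to\infty$ as $\eta\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $T=\kappa Z\times\{0\}$ and let $u_L(\kappa)$ be the ratio in (1). For fixed $\kappa$ it tends to infinity by Lemmas~\ref{lem:S} and~\ref{lem:sumset} and~\eqref{eq:H}.

We claim that $u_{L'}(\kappa)\geq u_L(\kappa)/9$ for $L'\geq L$. Among the level-$L$ cells meeting $K+T$, keep at least one ninth, with indices congruent modulo $3\Z^2$. Each of these meets a set $\varphi_w(K)+t$ with $w\in\Lambda^L$ and $t\in T$. That set lies in the $3\times3$ array of cells around the given one and meets at least $\#\Lambda^{L'-L}$ cells of level $L'$. The arrays are disjoint, which proves the claim.

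Also $u_L(\kappa')\geq u_L(\kappa)/3$ whenever $|\kappa-\kappa'|\max_{z\in Z}|z|\leq n^{-L}$. Uniformity now follows by compactness. For (2), apply (1) to $K(g,g,\mathcal D\times\{0\})$.
\end{proof}

\subsection{Embeddings that commute with $D$}
For an invertible matrix $B$ commuting with $D$, put
\[
    T_B=\{t\in\R^2:BK+t\subset\wK\},\qquad\text{and let}\qquad\G=\{B:T_B\neq\varnothing\}.
\]
When $n>m$, all elements of $\G$ are diagonal. This will be the group in Theorem~\ref{thm:main1}. Part (2) below extends the rationality of translations for deleted-digit sets in~\cite[Proposition 3.1]{AH19}.

\begin{proposition}\label{prop:G}
\begin{enumerate}
    \item The set $\G$ is a closed subsemigroup of $GL_2(\R)$ containing $D$ and $D^{-1}$. Each $B\in\G$ is the linear part of an affine map sending a cylinder into $K$.
    \item Suppose that $S$ is discrete and $K$ is not contained in a line. Then for each $B\in\G$ there is an integer $\nu\geq1$ with $B\Z^2\cup T_B\subset\nu^{-1}\Z^2$. In particular, $\G$ is countable.
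\end{enumerate}
\end{proposition}
\begin{proof}
(1) Clearly $D^{\pm1}\in\G$, and $\G$ is closed because $t$ may be taken in $[0,1]^2$. If $t\in T_B$, then Baire's theorem gives a word $w$, of length $k$ say, and $z\in\Z^2$ with $B\varphi_w(K)+t-z\subset K$. So for any $B_1\in\G$, a translate of $B_1BD^kK$ lies in $\wK$. Applying $D^{-k}$ gives $B_1B\in\G$.

(2) Let $T=B^{-1}(T_B\cap[0,1]^2)$. Then $K+T$ is a bounded subset of $B^{-1}\wK$, so $\h(K+T)<\infty$. By Lemma~\ref{lem:sumset}, $T_B$ is finite modulo $\Z^2$.

If $t\in T_B$ and $\lambda\in\Lambda$, then applying $D^{-1}$ to $B\varphi_\lambda(K)+t\subset\wK$ gives $D^{-1}t+B\lambda\in T_B$. Thus $D^{-1}$ maps $T_B-T_B$ into itself. This set is finite modulo $\Z^2$, so it consists of rational vectors. It contains $BD^{-k}(\lambda-\lambda')$ for all $k\geq0$ and $\lambda,\lambda'\in\Lambda$. The integer vectors $D^{-k}(\lambda-\lambda')$ span $\R^2$, so $B$ is rational. Finally, $D^{-1}t+B\lambda-t$ lies in $T_B-T_B$ and is therefore rational, so $t$ is rational too.
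\end{proof}

\begin{lemma}\label{lem:density}
Let $f(p)=Bp+t$, where $B$ is invertible and commutes with $D$. Suppose that $\mu(K\cap f^{-1}(K))>0$ for a self-affine measure $\mu$. Then $B\in\G$, and some sequence in $\Lambda^{\mathbb N}$ has prefixes $w_k\in\Lambda^k$ such that
\[
    \mu\{p:f\varphi_{w_k}(p)\in K\}\to1\qquad\text{and}\qquad\dist(D^{-k}f\varphi_{w_k}(0),T_B)\to0.
\]
\end{lemma}
\begin{proof}
The martingale convergence theorem gives a sequence with the first property. With $t_k=D^{-k}f\varphi_{w_k}(0)$ we have $D^{-k}f\varphi_{w_k}(p)=Bp+t_k$, so $\mu\{p:Bp+t_k\in\wK\}\to1$. If $t_*$ is a limit point of $(t_k)$ modulo $\Z^2$, then the closed set $\{p\in K:Bp+t_*\in\wK\}$ has full measure, so it equals $K$. Hence $t_*\in T_B$.
\end{proof}

\section{A digit game and dimension drop}\label{sec:game}

In Sections~\ref{sec:game}--\ref{sec:affine} we assume that $n>m$ and $\#I,\#J\geq2$, so that $\beta,\gamma>0$.

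A \emph{coding} of the point $(\sum_ix_in^{-i},\sum_iy_im^{-i})\in K$ is obtained by filling \emph{slots} $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ with admissible digits, namely $y_i\in J$ and $x_i\in I_{y_i}$. We call $i$ the \emph{position} of $x_i$ and $y_i$. The $y$-slots are filled in their natural order, and $x_i$ is filled immediately after $y_{\phi(i)}$. We use two kinds of functions $\phi$:
\begin{itemize}
    \item the \emph{cylinder schedule} $\phi(i)=i$;
    \item the \emph{square schedules} $\phi(i)=\max\{i,\lfloor i/\theta\rfloor+s\}$, where $s\in\Z$.
\end{itemize}

Given $E\subset K$, a schedule and a finite set $P$ of slots, consider the following game. Alice fills the slots in $P$ and Bob fills the others, each seeing all earlier digits. Bob wins if the resulting point lies in $E$, and Alice wins otherwise. Everything after the last slot of $P$ can be regarded as a single move of Bob. So the game has finite length, and one player has a winning strategy.

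\begin{definition}
A set $E\subset K$ is \emph{$R$-thin} if there are a schedule, numbers $\kappa_1,\kappa_2,\kappa_3\in[\theta,1/\theta]$ and $s_1,s_2,s_3\in\R$ with the following property. For every large $k$, Alice has a winning strategy with a set $P_k$ of slots whose positions all lie within $R$ of $\{\kappa_ik+s_i:i=1,2,3\}$.
\end{definition}

The offsets $s_i$ and the threshold for $k$ will depend on the map under study, but $R$ will not. This is what makes the gap uniform.

\begin{proposition}\label{prop:thin}
For each $R$ there is $\varepsilon=\varepsilon(K,R)>0$ such that every $R$-thin set $E$ is $\varepsilon$-small and satisfies $\udimb E\leq\dimb K-\varepsilon$.
\end{proposition}
\begin{proof}
Each $P_k$ has at most $R':=6(2R+1)$ slots, and each slot lies in at most $3(2R/\theta+1)$ of the $P_k$. If $l$ is large and $k\leq\theta^2l/2$, then all slots up to the last one of $P_k$ have position at most $l$. Among these $P_k$ we can therefore select greedily at least $\sigma l$ pairwise disjoint ones for which Alice wins, where $\sigma>0$ depends only on $\theta$ and $R$. Fix a winning strategy for each of them.

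Let $\PP$ be a Bernoulli measure with smallest weight $p_*>0$. Given all earlier slots, each admissible digit has conditional probability at least $p_*$. For a slot $\tau$ in a selected set, let $\chi_\tau=1$ if its digit is the one prescribed by the corresponding strategy, and $\chi_\tau=0$ otherwise. These variables stochastically dominate independent variables that equal $1$ with probability $p_*$.

Let $W_l$ be the set of words in $\Lambda^l$ that begin a coding of a point of $E$. Such a word cannot follow any of the selected strategies completely. Hence, for large $l$,
\begin{equation}\label{eq:decay}
    \PP(W_l)\leq(1-p_*^{R'})^{\sigma l}=:\exp(-\eta l),
\end{equation}
where $\eta>0$ depends only on $K$, $R$ and $p_*$. So $E$ is null for every self-affine measure.

We use the formulas of~\cite{Bed84,Mcm84}:
\[
    \dimp K=\dimb K=\frac{\log\#\Lambda+(1/\theta-1)\log\#J}{\log n},\qquad m^{\dimh K}=\sum_{j\in J}(\#I_j)^\theta.
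\]
For uniform weights,~\eqref{eq:decay} reads $\#W_l\leq\exp(-\eta l)\#\Lambda^l$. A level-$l$ cylinder is covered by $\#J^{\lceil l/\theta\rceil-l}$ squares of side $n^{-l}$. Thus $\dimp E\leq\udimb E\leq\dimb K-\eta/\log n$.

For Hausdorff dimension we follow McMullen. Let $\delta=\dimh K$, and give $(i,j)\in\Lambda$ the weight $m^{-\delta}(\#I_j)^{\theta-1}$. For a given coding, let $A_l$ be the set of codings sharing its first $\lfloor\theta l\rfloor$ $x$-digits and its first $l$ $y$-digits. With $\Sigma_l=\sum_{i\leq l}\log\#I_{y_i}$ we have
\[
    \log\PP(A_l)=-\delta l\log m+\theta\Sigma_l-\Sigma_{\lfloor\theta l\rfloor}.
\]
Fix $\zeta>0$. Considering values of $l$ along which $\Sigma_l/l$ approaches its upper limit, we see that $\PP(A_l)\geq m^{-(\delta+\zeta)l}$ for infinitely many $l$. By~\eqref{eq:decay}, for each large $l$ at most $m^{(\delta+\zeta)l}\exp(-\eta\lfloor\theta l\rfloor)$ sets $A_l$ with this property contain a coding of a point of $E$. Each codes a set of diameter at most $Cm^{-l}$. Covering $E$ by these sets, over all $l\geq l_0$, and letting $l_0\to\infty$ and $\zeta\to0$, we obtain $\dimh E\leq\delta-\eta/\log n$.
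\end{proof}

Each of the finitely many strategies below works with a value of $R$ depending only on $K$. We say \emph{thin} for $R$-thin with the largest of these values, and call a countable union of thin sets \emph{negligible}. All negligible sets are $\varepsilon$-small for a single $\varepsilon=\varepsilon(K)>0$.

\section{Winning strategies}\label{sec:strategies}

In this section $E$ is a subset of $K$ whose closure lies in $U$. A function \emph{has size $\alpha>0$} on $E$ if its absolute value lies in $[\alpha,2\alpha]$ there. For a map $f=(f_1,f_2)$ we write
\[
    f'=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]

\subsection{The cylinder schedule}
A function $\ell:U\to\R$ is \emph{flat} on $E$ if it is $C^r$ and $\partial_y^i\ell=0$ on $E$ for $1\leq i\leq r$. Let $w\in\Lambda^h$, $q\in E\cap Q_w$ and $p\in Q_w$. Uniformly as $h\to\infty$,
\begin{align}
    \ell(p)-\ell(q)&=\partial_y\ell(q)\,\pi_2(p-q)+o(m^{-h})&&\text{if $\ell$ is $C^1$},\label{eq:ty}\\
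    \ell(p)-\ell(q)&=\partial_x\ell(q)\,\pi_1(p-q)+o(n^{-h})&&\text{if $\ell$ is flat on $E$}.\label{eq:tx}
\end{align}
The first holds because $n^{-h}=o(m^{-h})$. For the second, move from $q$ to $p$ first vertically and then horizontally. By Taylor's theorem the vertical move contributes $o(m^{-rh})$, and $m^r\geq n$. This is where the value of $r$ comes from.

We say that $\ell$ is \emph{led by $y$} on $E$ with size $\alpha$ if it is $C^1$ and $\partial_y\ell$ has size $\alpha$. It is \emph{led by $x$} with size $\alpha$ if it is flat and $\partial_x\ell$ has size $\alpha$. Put $(g_\ell,\delta_\ell)=(m,\beta)$ in the first case and $(g_\ell,\delta_\ell)=(n,\gamma)$ in the second. For $g\in\{m,n\}$ and integers $k,L\geq1$, let
\[
    h=\Big\lceil\frac{\log(\alpha g^k)}{\log g_\ell}\Big\rceil,\qquad h^*=\Big\lceil\frac{L\log g}{\log g_\ell}\Big\rceil .
\]
The \emph{block} of $(\ell,g)$ consists of the slots with positions in $(h,h+h^*]$. By filling it, Alice moves $g^k\ell$ among many well-separated values, whatever Bob does afterwards.

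\begin{lemma}\label{lem:block}
There is $C_0$, depending only on $n$, with the following property. In the setting above there is $W\subset\Lambda^{h^*}$ with $\#W\geq g^{\delta_\ell L}$ such that for all large $k$, all $w\in\Lambda^h$ with $Q_w\cap E\neq\varnothing$ and all intervals $V$ of length $2g^{-L}$,
\[
    \#\{v\in W:g^k\ell(Q_{wv})\cap(V+\Z)\neq\varnothing\}\leq C_0.
\]
\end{lemma}
\begin{proof}
Let $W$ contain one word for each possible string of $h^*$ digits of the leading variable. Let $z(v)\in[0,1)$ be the number having that string as its expansion in base $g_\ell$. Fix $q\in E\cap Q_w$, and let $\kappa$ be $g^kg_\ell^{-h}$ times the leading partial derivative at $q$. Then $1/n<|\kappa|\leq2$. By~\eqref{eq:ty} or~\eqref{eq:tx}, for $p\in Q_{wv}$ and large $k$,
\[
    |g^k\ell(p)-g^k\ell(\varphi_w(0))-\kappa z(v)|\leq2g_\ell^{-h^*}+o(1)\leq3g^{-L}.
\]
The numbers $\kappa z(v)$ lie in an interval of length $2$ and are $n^{-2}g^{-L}$-separated. The bound follows.
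\end{proof}

Fix $L_0$ with $m^{\min\{\beta,\gamma\}L_0}>C_0$.

\begin{corollary}\label{cor:steer}
\begin{enumerate}
    \item Let $\ell$ be led by $x$ or $y$ on $E$, let $L=L_0$, and let $k$ be large. By filling the block of $(\ell,g)$, Alice can ensure that the rectangle $Q_{wv}$ reached either misses $E$ or satisfies $\dist(g^k\ell(Q_{wv}),\Z)>g^{-L_0}$.
    \item Let $\ell\in C^r(U)$. The set of points of $K\cap U$ at which $\partial_y\ell=0$, but $\partial_y^i\ell\neq0$ for some $2\leq i\leq r$, is negligible.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take $V=[-g^{-L_0},g^{-L_0}]$ in Lemma~\ref{lem:block}. For (2), choose $i$ minimal at each point. The set then splits into countably many sets on each of which some $\partial_y^{i-1}\ell$ vanishes and is led by $y$. These sets are thin by (1).
\end{proof}

The first strategy compares the number of cells Alice can reach with the number available.

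\begin{lemma}\label{lem:count}
There is $L_1=L_1(K)$ with the following property. Suppose that $f(E)\subset K$ and that each of $f_1,f_2$ is led by $x$ or $y$ on $E$. Write $\delta_i=\delta_{f_i}$. Then $E$ is thin in each of the following cases:
\begin{enumerate}
    \item $m^{\delta_2}>\#J$;
    \item $n^{\delta_1}m^{\delta_2}>\#\Lambda$, and for $L=L_1$ and all large $k$ the blocks of $(f_1,n)$ and $(f_2,m)$ are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that Bob has a winning strategy for some large $k$, and let him follow it. Every outcome $p$ then satisfies $D^{-k}f(p)\in\wK$.

In case (1), Alice holds the block of $(f_2,m)$. Modulo $1$, the number $m^kf_2(p)$ lies in one of $\#J^L$ intervals of length $m^{-L}$. Lemma~\ref{lem:block} gives $m^{\delta_2L}\leq C_0\#J^L$.

In case (2), she holds both blocks and plays words from the two sets provided by Lemma~\ref{lem:block}. Fix a level-$L$ cell modulo $\Z^2$. At most $C_0$ choices in the earlier block can lead to an outcome with $D^{-k}f(p)$ in this cell. Each such choice determines the play up to the later block, where again at most $C_0$ choices are possible. Hence $(n^{\delta_1}m^{\delta_2})^L\leq4C_0^2\#\Lambda^L$.

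Since $\delta_1,\delta_2\in\{\beta,\gamma\}$, the relevant inequality fails for a suitable $L=L_1(K)$.
\end{proof}

\subsection{The square schedules}
Let $\ell\in C^1(U)$, and suppose that $\partial_x\ell$ and $\partial_y\ell$ have sizes $\alpha_1$ and $\alpha_2$ on $E$. We use the square schedule with $s=\lceil\log_m(\alpha_2/\alpha_1)\rceil$. For $q\in E$ and large $h$, the number
\[
    \kappa(q,h)=\frac{\partial_y\ell(q)\,m^{-\phi(h)}}{\partial_x\ell(q)\,n^{-h}}
\]
then satisfies $\frac1{2m}\leq|\kappa(q,h)|\leq2m$. Given $L$, let $\mathcal B_h$ be the set of slots after $x_h$, up to and including $x_{h+L}$. For $\omega\in J^L$ put
\[
    F_\omega=\Big\{\sum_{i=1}^L\xi_in^{-i}:\xi_i\in I_{\omega_i}\Big\}.
\]
For large $h$, the word $y_{h+1}\cdots y_{h+L}$ is played before $x_h$. Inside $\mathcal B_h$ Alice therefore chooses horizontal and vertical digits independently, and $\ell$ sweeps out a sumset.

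\begin{lemma}\label{lem:sweep}
Fix $L$ and let $h$ be large. Suppose that the slots up to $x_h$ have been filled, that Alice holds $\mathcal B_h$, and that Bob can win from here. Let $\omega=y_{h+1}\cdots y_{h+L}$, let $E'$ be the set of points of $E$ with a coding that extends the play so far, and let $q\in E'$. Then for some $t\in\R$ the set
\[
    Z=\{n^h(\ell(p)-t)/\partial_x\ell(q):p\in E'\}
\]
lies in $[-C,C]$, and its $Cn^{-L}$-neighborhood contains $F_\omega+\kappa(q,h)Y$.
\end{lemma}
\begin{proof}
The play determines a point $p_0$ such that each $p\in E'$ has the form $p_0+(n^{-h}\xi,m^{-\phi(h)}\eta)$ with $\xi,\eta\in[0,1]$. Since $m^{-\phi(h)}=O(n^{-h})$, taking $t=\ell(p_0)$ gives
\[
    n^h(\ell(p)-t)/\partial_x\ell(q)=\xi+\kappa(q,h)\eta+o(1).
\]
Alice may prescribe any element of $F_\omega$ as the first $L$ digits of $\xi$. She may also prescribe any digits from $J$ as the first $\phi(h+L)-\phi(h)\geq L/\theta-1$ digits of $\eta$. Bob completes each such choice to a point of $E'$.
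\end{proof}

\begin{lemma}\label{lem:mix}
Let $\ell$ be as above. Then $E$ is thin in each of the following cases:
\begin{enumerate}
    \item $\ell(E)\subset Y$, $\#J<m$ and $N\geq2$;
    \item $\ell(E)\subset X$, $\#I<n$ and $K$ is a product.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $h=k$. Alice holds $y_{h+1},\ldots,y_{h+L}$ and $\mathcal B_h$. She fills the former with a digit $j$ such that $\#I_j=N$. Put $F=E(n,I_j)$, an infinite set within distance $n^{-L}$ of $F_\omega$.

Let $\delta$ be the dimension of the target set $Y$ or $X$. For $0<\eta\leq1$, the part of the target in any interval of length $\eta$ is covered by $Cn^{\delta L}$ intervals of length $\eta n^{-L}$. So if Bob wins for a large $k$, then Lemma~\ref{lem:sweep} yields
\[
    \MM(F+\kappa Y,n^{-L})\leq Cn^{\delta L}\quad\text{for some $\kappa$ with}\quad\tfrac1{2m}\leq|\kappa|\leq2m.
\]
For a suitable $L=L(K)$ this contradicts Corollary~\ref{cor:sumset}(2). In case (1) we apply that corollary to $Y+\kappa^{-1}F$. In case (2) we have $F=X$ and apply it to $X+\kappa Y$.
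\end{proof}

If $K$ has a full row, then a single horizontal sumset may well fit into $K$. The next lemma overcomes this by averaging over the rows.

\begin{lemma}\label{lem:upper}
Suppose that $K\neq[0,1]\times Y$. There is $L_2=L_2(K)$ with the following property. Let $f$ be $C^1$ with $f(E)\subset K$. Suppose that, on $E$, we have $c=0$, the entries $a,b,d$ have sizes $\alpha_a,\alpha_b,\alpha_d$, and the values of $b/a$ differ by a factor of at most $1+n^{-L_2}$. Then $E$ is thin.
\end{lemma}
\begin{proof}
Let $L=L_2$, to be chosen below, and use the square schedule of $\ell=f_1$. Put
\[
    h=k+\lceil\log_n\alpha_a\rceil,\qquad h'=k+\lceil\log_m\alpha_d\rceil .
\]
Alice holds $\mathcal B_h$ and the $y$-slots with positions in $(h,h+L]\cup(h',h'+L]$. For large $k$, these $y$-slots precede $x_h$. Suppose that Bob follows a winning strategy, and let Alice fill these $y$-slots with independent uniformly distributed digits from $J$.

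Fix $q_0\in E$ and set $\kappa=\kappa(q_0,h)$. By hypothesis, $|\kappa(q,h)-\kappa|\leq Cn^{-L}$ for all $q\in E$. Put $\Phi(\omega)=\MM(F_\omega+\kappa Y,n^{-L})$. Splitting $K$ into its rows of level $L$ gives
\[
    \NN_L(K+(\kappa Y\times\{0\}))\leq C\sum_{\omega\in J^L}\Phi(\omega).
\]
Since $\omega=y_{h+1}\cdots y_{h+L}$ is uniformly distributed on $J^L$,
\begin{equation}\label{eq:Phi}
    \mathbb E\,\Phi(\omega)\geq C^{-1}\#J^{-L}\,\NN_L(K+(\kappa Y\times\{0\})).
\end{equation}

Now condition on the play before $y_{h'+1}$. It confines the outcome to a rectangle of height $m^{-h'}$ and width $O(m^{-h'})$ that meets $E$. Linearize $f_2$ at a point of $E$ in this rectangle. Since $c=0$ there, we get $t'$ and $\kappa'$, determined by this part of the play, such that $1/m<|\kappa'|\leq2$ and every outcome $p$ satisfies
\[
    |m^kf_2(p)-v|\leq3m^{-L},\qquad\text{where }v=t'+\kappa'\sum_{i=1}^Ly_{h'+i}m^{-i}.
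\]
Let $\Psi$ be the number of level-$L$ cells, modulo $\Z^2$, that meet both $\wK$ and the strip $\{|y-v|\leq3m^{-L}\}$. The $\#J^L$ possible values of $v$ are equally likely, are $m^{-L-1}$-separated, and lie in an interval of length $2$. So each cell is counted for at most $C$ of them, and
\begin{equation}\label{eq:Psi}
    \mathbb E\,\Psi\leq C\,\#J^{-L}\,\#\Lambda^L.
\end{equation}

Finally, consider any play up to $x_h$, and let $E'$, $q$ and $Z$ be as in Lemma~\ref{lem:sweep}. For $p\in E'$, the point $D^{-k}f(p)$ lies in $\wK$ and in the strip. So modulo $1$ the numbers $n^kf_1(p)$ are covered by $\Psi$ intervals of length $n^{-L}$. As $1/n<n^{k-h}|a(q)|\leq2$ and $Z\subset[-C,C]$, we obtain $\MM(Z,n^{-L})\leq C\Psi$, and hence $\Phi(\omega)\leq C\Psi$. Together with~\eqref{eq:Phi} and~\eqref{eq:Psi}, this gives
\[
    \NN_L(K+(\kappa Y\times\{0\}))\leq C\#\Lambda^L.
\]
For a suitable $L=L_2(K)$ this contradicts Corollary~\ref{cor:sumset}(1).
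\end{proof}

\section{The self-affine case}\label{sec:affine}

The product case is already within reach.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Split the set in question into countably many sets, with closures in $U$, on each of which both partial derivatives of $f_i$ have a size. These sets are thin by Lemma~\ref{lem:mix}, because $N=\#I\geq2$. Now apply Proposition~\ref{prop:thin}.
\end{proof}

In the rest of this section $K$ is not a product, that is,
\begin{equation}\label{eq:nonproduct}
    n^\gamma m^\beta=\#I\,\#J>\#\Lambda.
\end{equation}
By Lemma~\ref{lem:S}, both parts of Proposition~\ref{prop:G} apply.

\subsection{Lower triangular derivatives}
Suppose that $f(E)\subset K$, that $f_1$ is flat on $E$, and that $a,d$ have sizes $\alpha_a,\alpha_d$. The blocks of $(f_1,n)$ and $(f_2,m)$ have length $L$, and they start after the positions $k+\lceil\log_n\alpha_a\rceil$ and $k+\lceil\log_m\alpha_d\rceil$. By~\eqref{eq:nonproduct} and Lemma~\ref{lem:count}(2),
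\begin{equation}\label{eq:unbalanced}
    E\text{ is thin if }|\log_n\alpha_a-\log_m\alpha_d|\geq L_1+1.
\end{equation}
This determines the form of $\G$. The equality of the two logarithmic rates in the next proof is due to~\cite{HRX26}; we include a short derivation.

\begin{proposition}\label{prop:group}
The set $\G$ is a subgroup of $\{\diag(\pm n_0^k,\pm m_0^k):k\in\Z\}$.
\end{proposition}
\begin{proof}
Let $B=\diag(a,d)\in\G$. Some affine map with linear part $B$ sends a cylinder into $K$, and a cylinder is not thin. So~\eqref{eq:unbalanced} gives $\big|\log_n|a|-\log_m|d|\big|<L_1+1$. The same holds for all positive powers of $B$. Thus $\G$ lies in $\Delta=\{\diag(\pm n^s,\pm m^s):s\in\R\}$.

By Proposition~\ref{prop:G}, the image of $\G$ in the compact group $\Delta/D^{\Z}$ is a countable closed subsemigroup. It is therefore a countable compact group, hence finite. So $\G$ is a group, and the exponent $s$ of each of its elements is rational. Since $n^s$ and $m^s$ are rational as well, comparing prime factorizations shows that $es\in\Z$.
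\end{proof}

When the two rates are comparable, Alice uses her third strategy. An early block makes the translation part of the rescaled map inadmissible, and a later block takes advantage of this.

\begin{lemma}\label{lem:lower}
Let $f$ be $C^r$, and let $E$ be as at the beginning of this subsection. Suppose that $|\log_n\alpha_a-\log_m\alpha_d|<L_1+1$ and that $f'(p)\notin\G$ for all $p\in E$. Then $E$ is negligible. If $f$ is affine, then $E$ is thin.
\end{lemma}
\begin{proof}
We use the cylinder schedule. Let $l=\lceil\log_n\alpha_a\rceil$ and $\hat f=D^{l}f$. Then $\hat f'\notin\G$ on $E$, and $D^{-k}\hat f(E)\subset\wK$ for all $k\geq l$. For $q\in E$, the diagonal part $A(q)$ of $\hat f'(q)$ lies in a compact set $\mathcal C$ of invertible diagonal matrices that depends only on $K$.

The set $\G\cap\mathcal C$ is finite. Choose one integer $\nu$ as in Proposition~\ref{prop:G}(2) for all its elements, and put $\delta=n^{-L_0}/\nu$. Call $(A,t)\in\mathcal C\times\R^2$ \emph{forbidden} if
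\[
    \dist(A,\G\cap\mathcal C)\geq\delta\qquad\text{or}\qquad\dist(t,\nu^{-1}\Z^2)\geq\delta.
\]
Forbidden pairs form a compact set modulo $\Z^2$, and none of them satisfies $AK+t\subset\wK$. By compactness there is $L_3=L_3(K)$ such that for each forbidden pair some $v\in\Lambda^{L_3}$ satisfies
\[
    \dist(A\varphi_v(K)+t,\wK)\geq1/L_3.
\]

Let $w\in\Lambda^k$ be the first $k$ digit pairs played. If $Q_w$ misses $E$, then Alice has won. Otherwise take $q\in E\cap Q_w$. By~\eqref{eq:ty} and~\eqref{eq:tx}, uniformly for $p\in[0,1]^2$,
\begin{equation}\label{eq:rescale}
    D^{-k}\hat f\varphi_w(p)=A(q)p+t_w+o(1),\qquad t_w:=D^{-k}\hat f\varphi_w(0).
\end{equation}
So if $k$ is large and $(A(q),t_w)$ is forbidden, Alice wins by playing the corresponding word $v$ in the positions $(k,k+L_3]$. In particular, the part of $E$ on which $\dist(A(q),\G\cap\mathcal C)\geq\delta$ is thin.

We may therefore assume that $\|A(q)-B\|<\delta$ on $E$ for a fixed $B\in\G\cap\mathcal C$. Write $\hat f(p)-Bp=(\ell_1(p),\ell_2(p))$. Then $\ell_1$ is flat on $E$. Since $\hat f'\neq B$, at each point of $E$ one of $\partial_y\ell_2$, $\partial_x\ell_1$, $\partial_x\ell_2$ is nonzero. After discarding a negligible set by Corollary~\ref{cor:steer}(2) and splitting $E$ into countably many parts, we may assume that one of the following holds on $E$:
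\begin{enumerate}[(i)]
    \item $\ell_2$ is led by $y$, with size less than $\delta$;
    \item $\ell_1$ is led by $x$, with size less than $\delta$;
    \item $\ell_2$ is led by $x$.
\end{enumerate}
Let $\ell$ be the function concerned. Put $g=n$ if $\ell=\ell_1$ and $g=m$ if $\ell=\ell_2$.

For $L=L_0$ and large $k$, the block of $(\nu\ell,g)$ ends no later than position $k$. In cases (i) and (ii) this is because $\nu\delta=n^{-L_0}$. In case (iii) the block lies near position $\theta k$. By Corollary~\ref{cor:steer}(1), Alice can use this block to ensure that $Q_w$ misses $E$ or
\[
    \dist\big(g^k\ell(\varphi_w(0)),\nu^{-1}\Z\big)>\delta.
\]
Since $D^{-k}\varphi_w(0)\in\Z^2$, the number $g^k\ell(\varphi_w(0))$ is congruent modulo $\nu^{-1}\Z$ to a coordinate of $t_w$. So $(A(q),t_w)$ is forbidden, and Alice wins as before.

If $f$ is affine, nothing has to be split or discarded, so $E$ itself is thin.
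\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}
The form of $\G$ and assertion (1) are contained in Propositions~\ref{prop:group} and~\ref{prop:G}.

For (2), split the given set into countably many sets $E$, with closures in $U$, on which each of $a,b,c,d$ either vanishes identically or has a size. By Corollary~\ref{cor:steer}(2), after discarding a negligible set we may assume that $f_1$ is flat on $E$ if $b=0$, and that $f_2$ is flat on $E$ if $d=0$. As $f'$ is invertible, each of $f_1,f_2$ is then led by $x$ or $y$. We show that $E$ is negligible.

\smallskip
{\bf Case 1}: $b=0$. Then $ad\neq0$, and either~\eqref{eq:unbalanced} or Lemma~\ref{lem:lower} applies.

\smallskip
{\bf Case 2}: $b\neq0$ and $\beta\geq\gamma$. The block of $(f_1,n)$ lies near position $k/\theta$, and that of $(f_2,m)$ lies near $k$ or $\theta k$. So they are disjoint for large $k$. Moreover, by~\eqref{eq:nonproduct},
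\[
    n^{\delta_1}m^{\delta_2}\geq n^\beta m^\gamma\geq n^\gamma m^\beta>\#\Lambda.
\]
Lemma~\ref{lem:count}(2) applies.

\smallskip
{\bf Case 3}: $b\neq0$ and $\beta<\gamma$. Then $\#J<m$. Also $N\geq2$, since $N=1$ would give $\#I\leq\#J$ and hence $\gamma<\beta$. There are three possibilities.
\begin{itemize}
    \item If $d=0$, then $m^{\delta_2}=m^\gamma>\#J$, and Lemma~\ref{lem:count}(1) applies.
    \item If $d\neq0$ and $c\neq0$, then Lemma~\ref{lem:mix}(1) applies to $\ell=f_2$.
    \item If $d\neq0$ and $c=0$, then $a\neq0$. Split $E$ further so that $b/a$ is nearly constant on each part, and apply Lemma~\ref{lem:upper}.
\end{itemize}

Assertion (2) now follows from Proposition~\ref{prop:thin}. If $f$ is affine with linear part outside $\G$, then no splitting or discarding is needed above, so $K\cap f^{-1}(K)$ is thin. Since $\G$ is a group, the same applies to $f^{-1}$, which gives (3).\qed

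\subsection{Proof of Theorem~\ref{thm:main2}}
We use the following observation. For $u\in\R^2$ and an integer $\nu\geq1$,
\begin{equation}\label{eq:expansive}
    \dist(D^{-k}u,\nu^{-1}\Z^2)<\frac1{2n\nu}\ \text{ for all }k\geq k_1\quad\Longrightarrow\quad D^{-k_1}u\in\nu^{-1}\Z^2.
\end{equation}
Indeed, under this hypothesis each application of $D^{-1}$ multiplies the distances of the two coordinates to $\nu^{-1}\Z$ by exactly $n$ and $m$.

(1) A negligible set has empty interior in $K$. By Theorem~\ref{thm:main1}(2) and continuity, $f'$ takes values in the discrete group $\G$ on all of $K\cap U$, and so it is locally constant there. In particular $b=0$ on $K\cap U$. By Corollary~\ref{cor:steer}(2) and continuity, $f_1$ is flat on $K\cap U$.

Given $p_0\in K\cap U$, put $B=f'(p_0)$ and take $\nu$ from Proposition~\ref{prop:G}(2). Let $E$ be the union of the cylinders of some large level that contain $p_0$. This is a neighborhood of $p_0$ in $K$ on which $f'=B$. For words $w\in\Lambda^k$ extending those of these cylinders, we have as in~\eqref{eq:rescale}
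\[
    D^{-k}f\varphi_w(q)=Bq+t_w+o(1),\qquad q\in K,
\]
where $t_w=D^{-k}f\varphi_w(0)$. The left side lies in $\wK$. By compactness, $\dist(t_w,T_B)\to0$ uniformly in $w$. Each $p\in E$ equals $\varphi_w(q)$ for such a word $w$ and some $q\in K$, and then
\[
    D^{-k}(f(p)-Bp)=t_w-BD^{-k}\varphi_w(0)+o(1).
\]
The distance of the right side to $\nu^{-1}\Z^2$ tends to $0$ uniformly. By~\eqref{eq:expansive}, there is $k_1$ such that $f(p)-Bp\in\nu^{-1}D^{k_1}\Z^2$ for all $p\in E$. A continuous function with values in this lattice is constant near $p_0$.

(2) Write $f^{-1}(p)=Bp+t$. Then $B\in\G$ by Theorem~\ref{thm:main1}(3). Take $\nu$ as above, and apply Lemma~\ref{lem:density} to $f^{-1}$ to obtain words $w_k$. The vectors
\[
    t_k=D^{-k}t+BD^{-k}\varphi_{w_k}(0)
\]
approach $T_B\subset\nu^{-1}\Z^2$. By~\eqref{eq:expansive}, $D^{-k}t$ and hence $t_k$ lie in $\nu^{-1}\Z^2$ for all large $k$. Write $D^{-k}K=K+\Gamma_k$ with $\Gamma_k\subset\Z^2$. Then
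\[
    K_k:=\{p\in K:\varphi_{w_k}(p)\in f(K)\}=\{p\in K:Bp\in K+\Gamma_k-t_k\}.
\]
This set depends only on the part of $\Gamma_k-t_k\subset\nu^{-1}\Z^2$ in a fixed bounded region. So there are only finitely many different sets $K_k$. They are closed and $\mu(K_k)\to1$, so $K_k=K$ for large $k$. Thus $\varphi_{w_k}(K)\subset K\cap f(K)$.\qed

\medskip
The smoothness assumption cannot be weakened to $C^{r-1}$.

\begin{example}\label{exa:smooth}
Let $n>m\geq3$ and $\Lambda=\{(0,0),(1,0),(1,m-1),(2,m-1)\}$. Then $K$ is not a product, and
\[
    K=\{(x+\psi(y),y):x\in F,\ y\in Y\},\qquad\psi\Big(\sum_iy_im^{-i}\Big)=\sum_i\frac{y_i}{m-1}\,n^{-i},
\]
where $F=E(n,\{0,1\})$ and $Y=E(m,\{0,m-1\})$. If the expansions of $y,y'\in Y$ first differ at position $i$, then $|y-y'|\geq m^{-i}$ and $|\psi(y)-\psi(y')|\leq2n^{-i}$. Hence
\[
    |\psi(y)-\psi(y')|\leq2|y-y'|^{1/\theta}.
\]
Since $r-1<1/\theta$, Whitney's extension theorem~\cite{Whi34} extends $\psi$ to a $C^{r-1}$ function on $\R$ whose derivatives of orders $1,\ldots,r-1$ vanish on $Y$. The map
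\[
    f(x,y)=\Big(\psi(y)+\frac{x-\psi(y)}n,\ y\Big)
\]
is a $C^{r-1}$ diffeomorphism of $\R^2$, and $f(K)\subset K$ because $F/n\subset F$. But $f'=\diag(1/n,1)\notin\G$ at every point of $K$.

Nor is $f$ affine on any cylinder. Every cylinder contains two points at the same height, so $\psi$ would be affine on a non-empty open subset of $Y$. This is impossible, as $\psi$ is injective on $Y$ and $\psi'=0$ there.
\end{example}

\begin{remark}
Our $\varepsilon$ comes from compactness arguments, and we do not determine its best value. For product carpets, Theorem~\ref{thm:main3} restricts only which entries of $f'$ may be nonzero. Arithmetic restrictions on those entries are studied in~\cite{AH19,HRX26,JLLW26}.
\end{remark}

\section{The self-similar case}\label{sec:similar}

Now let $n=m$, so that every matrix commutes with $D$. We identify $\R^2$ with $\C$ and begin with the example promised in Theorem~\ref{thm:main4}.

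\begin{example}\label{exa:rotation}
Let $\zeta=2+2i$ and $\mathcal D=\{\pm\frac12\pm\frac i2\}$. Let $F$ be the attractor of the maps $z\mapsto(z+u)/\zeta$, $u\in\mathcal D$. Since $i\mathcal D=\mathcal D$, we have $iF=F$. As $\zeta^2=8i$, it follows that
\[
    F=\zeta^{-2}(F+\mathcal D+\zeta\mathcal D)=\tfrac18(F+\mathcal D+\{\pm2,\pm2i\}).
\]
Therefore $K=F+\frac{1+i}2$ is the carpet $K(8,8,\Lambda)$ with
\[
    \Lambda=(\{1,2,5,6\}\times\{3,4\})\cup(\{3,4\}\times\{1,2,5,6\}).
\]
It lies in $[\frac17,\frac67]^2$, so the sets $\varphi_\lambda(K)$ are pairwise disjoint. The maps defining $F$ induce self-embeddings of $K$ with ratio $8^{-1/2}$ and angle $-\pi/4$. Their powers realize every multiple of $\pi/4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
It remains to prove the first assertion. Let the linear part of $f$ be multiplication by $z\in\C^*$. By Lemma~\ref{lem:density}, $z\in\G$. If $K$ lies in a line, then Proposition~\ref{prop:G}(1) shows that $z$ preserves the direction of this line, so $\vartheta\in\pi\Z$.

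Suppose next that $S$ is not discrete, so that it contains a line $\R v$. Then $\wK$ contains a line parallel to $v$, and by Baire's theorem $K$ contains a segment parallel to $v$. Since $z\in\G$, the set $\wK$ contains a segment parallel to $zv$. Now $\wK$ is invariant under $\R v$, and it has empty interior because $\#\Lambda<n^2$. So $zv$ is parallel to $v$, and again $\vartheta\in\pi\Z$.

In the remaining case, Proposition~\ref{prop:G} shows that $\G\cap\C^*$ is a closed subsemigroup of $\C^*$ that contains $n^{\Z}$ and lies in $\Q(i)$. As in Proposition~\ref{prop:group}, its image in the compact group $\C^*/n^{\Z}$ is a finite group. So some positive power of $z$ is real. Then $\exp(2i\vartheta)=z/\bar z$ is a root of unity in $\Q(i)$, hence one of $\pm1,\pm i$. Thus $\vartheta\in\frac\pi4\Z$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Alg20}
A. Algom, Slicing theorems and rigidity phenomena for self-affine carpets, Proc. Lond. Math. Soc. {\bf 121} (2020), 312--353.

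\bibitem{AH19}
A. Algom and M. Hochman, Self embeddings of Bedford-McMullen carpets, Ergod. Th. \& Dynam. Sys. {\bf 39} (2019), 577--603.

\bibitem{Bed84}
T. Bedford, Crinkly curves, Markov partitions and box dimensions in self-similar sets, Ph.D. thesis, University of Warwick, 1984.

\bibitem{EKM10}
M. Elekes, T. Keleti, and A. M\'ath\'e, Self-similar and self-affine sets: measure of the intersection of two copies, Ergod. Th. \& Dynam. Sys. {\bf 30} (2010), 399--440.

\bibitem{FHR14}
D.-J. Feng, W. Huang, and H. Rao, Affine embeddings and intersections of Cantor sets, J. Math. Pures Appl. {\bf 102} (2014), 1062--1079.

\bibitem{FW09}
D.-J. Feng and Y. Wang, On the structures of generating iterated function systems of Cantor sets, Adv. Math. {\bf 222} (2009), 1964--1981.

\bibitem{FN18}
L. Funar and Y. Neretin, Diffeomorphism groups of tame Cantor sets and Thompson-like groups, Compos. Math. {\bf 154} (2018), 1066--1110.

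\bibitem{HRX26}
D.-K. Hu, H.-J. Ruan, and J.-C. Xiao, Positive-measure intersections of Bedford-McMullen carpets under similitudes, preprint (2026), arXiv:2610.09277.

\bibitem{JLLW26}
L. Jiang, B. Li, R. Li, and Y. Wu, Dimension drop for intersections of Cantor sets, preprint (2026), arXiv:2607.19813.

\bibitem{Mcm84}
C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets, Nagoya Math. J. {\bf 96} (1984), 1--9.

\bibitem{Whi34}
H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. {\bf 36} (1934), 63--89.

\bibitem{Xiao24}
J.-C. Xiao, Self-embedding similitudes of Bedford-McMullen carpets with dependent ratios, arXiv:2412.02123.

\end{thebibliography}

\end{document}
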